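\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\mathrm{e}}
\newcommand{\se}{s_{\rm e}}
\newcommand{\ve}{v_{\rm e}}
\newcommand{\ce}{c_{\rm e}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A Sharp Micro-Macro Link for\\ String-Stable Freeway Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that car-following models and the Lighthill-Whitham-Richards equation, started from the same vehicle positions, produce trajectories that differ by at most $C\log(2+t)$. The bound holds for every vehicle and for all times, also after shock fronts have formed, and $C$ does not depend on the number of vehicles. It applies to every smooth acceleration function, including that of the intelligent-driver model, for all initial conditions uniformly close to a strictly string-stable equilibrium at which the fundamental diagram is curved. For the optimal-velocity model, it holds at any amplitude as long as the spacings stay in a string-stable range with curvature of one sign. No comparison principle is needed.
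\par
Three examples show the limits of the result. The logarithm cannot be removed. Beyond the stability threshold, the error can grow linearly in time for arbitrarily small perturbations. Without the curvature condition, it can grow linearly as soon as one leaves the parameter range of the earlier convergence proofs.
\end{abstract}

\section{Introduction}

Freeway traffic can be described by the motion of single vehicles or by density and velocity fields. Anyone who calibrates a model on one of these levels and uses it on the other needs to know how much the two descriptions differ. Helbing, Hennecke, Shvetsov, and Treiber \cite{HHST} gave a recipe that turns a car-following model into a macroscopic one. For the intelligent-driver model (IDM), they found close agreement between the two in simulations. They did not give an error bound or a criterion for the models to which this finding extends.

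A quantitative micro-macro link should (i) apply to general acceleration functions, with their parameters kept fixed, (ii) remain valid when shock fronts form, (iii) have an error that is uniform in the number of vehicles, and (iv) hold up to the parameter values at which the agreement really ends. The rigorous results known to us, reviewed in Sec.~\ref{link}, need a special structure of the model that keeps spacings from overshooting. Stable car-following models do not have such a structure in general.

In this paper, we establish a link with the properties (i) to (iv) for perturbations of stable traffic whose amplitude is below a fixed bound, and a conditional version for large amplitudes. Section~\ref{macro} specifies the macroscopic model, and Sec.~\ref{micro} turns string stability into a non-linear inequality. The main results are stated and proved in Sec.~\ref{link}. Section~\ref{limits} shows in which respects they are optimal. All quantities are dimensionless.

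\section{Macroscopic Description}\label{macro}

Macroscopic equations have been obtained from car-following models by gradient expansion \cite{Berg}, coarse graining \cite{LLK,Helbing09}, and interpolation \cite{HHST}. These derivations are formal. They start from
\begin{equation}\label{cf}
\dot x_n=v_n,\qquad \dot v_n=f(s_n,v_n,d_n),
\end{equation}
where $s_n=x_{n-1}-x_n$ is the front-to-front spacing and $d_n=v_{n-1}-v_n$. The index $n\in\mathbb Z$ increases upstream. Circular roads correspond to periodic spacings and velocities. The equilibrium velocity $V(s)$ is defined by $f(s,V(s),0)=0$. At an equilibrium $(\se,\ve,0)$, we write
\begin{equation}\label{abc}
a=-\partial_v f>0,\qquad b=\partial_d f,\qquad \ce=V'(\se)=\partial_s f/a>0 ,
\end{equation}
where the two signs are assumed throughout.

\subsection{The Non-Local Model Obtained by Interpolation}

The model of Ref.~\cite{HHST} consists of the continuity equation for the density $\rho$ and the velocity equation
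\[
(\partial_t+U\partial_x)U=f\big(\tfrac12(\rho^{-1}+\rho_{\rm a}^{-1}),\,U,\,U_{\rm a}-U\big),
\]
where the subscript ``a'' means evaluation at $x+1/\rho$. Small perturbations proportional to $\exp[\lambda t+ik(x-\ve t)/\se]$ obey
\begin{equation}
\lambda^2+[a+b(1-\e^{ik})]\lambda=\tfrac12\, i k\,a\ce\,(1+\e^{ik}).
\end{equation}
For the microscopic model, the right-hand side is $a\ce(\e^{ik}-1)$. The two agree up to order $k^2$. For $k=2\pi j$ with large integer $j$, however, the non-local model has a root with ${\rm Re}\,\lambda\sim(a\ce k/2)^{1/2}$. Its linearization is therefore ill-posed, even when the vehicles behave stably. These wavelengths are below one vehicle spacing, so this does not contradict simulations on a grid. It does make the model unsuitable for a continuum error estimate. We shall see that a simpler equation suffices in the stable regime.

\subsection{The Kinematic-Wave Model in Vehicle Coordinates}

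The Lighthill-Whitham-Richards (LWR) model \cite{LW,Richards} reads $\partial_t\rho+\partial_x[\rho V(1/\rho)]=0$. Let $X(m,t)$ be the position of the vehicle with continuous label $m$, so that $\rho=-1/\partial_mX$. The entropy solution corresponds to the viscosity solution of
\begin{equation}\label{hj}
\partial_tX=V(-\partial_mX)
\end{equation}
\cite{Wagner,Laval}. As initial condition $X_0$, we always take the piecewise linear interpolation of the microscopic positions.

\paragraph{Curvature Condition.}
$J\subset(0,\infty)$ is a compact interval on which $V$ is $C^3$ with $V'>0$ and $V''\neq0$. The spacings will lie in a compact interval $I$ at a distance $\epsilon_0>0$ from the complement of $J$.

\medskip
The substitution $x_n\to-x_n-n\hat s$, with a large constant $\hat s$, replaces $V(s)$ by $-V(\hat s-s)$. It reverses the curvature and preserves all other hypotheses and conclusions below. In the proofs, we can therefore assume $V''<0$. Define
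\begin{equation}
\Lambda(c)=\max_{s\in J}\,[V(s)-cs]\qquad(c\in\mathbb R),
\end{equation}
and let $S(c)$ be the maximizer. Then $\Lambda'=-S$. The function $S$ is Lipschitz continuous and non-increasing. On $V'(J)$, it is the $C^2$ inverse of $V'$. Elsewhere, it equals an end point of $J$. For $-X_0'\in I$, the solution of (\ref{hj}) is given by the Hopf-Lax formula \cite{Evans}
\begin{equation}\label{hl}
X(m,t)=\min_{m'\in\mathbb R}\Big[X_0(m')+t\,\Lambda\Big(\frac{m-m'}{t}\Big)\Big].
\end{equation}
The restriction to $J$ in the definition of $\Lambda$ is immaterial, because all minimizers have $S((m-m')/t)\in I$. We need three standard consequences of (\ref{hl}):
\begin{itemize}
\item[(H1)] For each $\ell$, bounds on $X_0(m-\ell)-X_0(m)$ that hold for all $m$ are inherited by $X(\cdot,t)$.
\item[(H2)] We have $-\partial_mX\in I$ and $\partial_tX\in V(I)$ almost everywhere.
\item[(H3)] $X(m,t)-Cm^2/t$ is concave in $m$, where $2C$ is the Lipschitz constant of $S$.
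\end{itemize}

\section{String-Stable Car-Following Models}\label{micro}

The classical condition for the damping of harmonic velocity perturbations along a platoon \cite{Wilson} is, in its strict form,
\begin{equation}\label{ss}
\ce<\frac a2+b .
\end{equation}
It is a linear, mean-square criterion and allows overshooting. The usual criteria for controlling the largest deviation are more restrictive \cite{Monteil}. For non-linear criteria, see Ref.~\cite{KTP}.

\subsection{A Non-Linear Form of the Stability Condition}\label{diss}

Let $r=v-V(s)$. We call a compact set $K$ of states $(s,v,d)$ with $s\in I$ {\em dissipative} if $f$ is continuous on $K$ and there are constants $\gamma,\kappa>0$ such that
\begin{equation}\label{D}
D:=\tfrac12d^2+rd+\gamma r\,[V'(s)d-f(s,v,d)]\ \ge\ \kappa\,(r^2+d^2)\quad\mbox{on }K .
\end{equation}

If $f$ is $C^1$ and (\ref{ss}) holds, a neighborhood of the equilibrium is dissipative. Indeed, $f$ vanishes for $r=d=0$, so that $f=-ar+bd+o(|r|+|d|)$ as the state tends to $(\se,\ve,0)$. With $\nu=\ce-b$, this gives
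\begin{equation}\label{form}
D=\gamma a\,r^2+(1+\gamma\nu)\,rd+\tfrac12d^2+o(r^2+d^2).
\end{equation}
The quadratic form is positive definite if $(1+\gamma\nu)^2<2\gamma a$. This is achieved by $\gamma=2/a$ for $-3a/2<\nu<a/2$, and by $\gamma=-1/\nu$ for $\nu\le-3a/2$. The two cases cover exactly the range (\ref{ss}).

\subsection{Examples}\label{examples}

\paragraph{Optimal-Velocity and Velocity-Difference Models.}
For
\begin{equation}\label{fvd}
f=a\,[V(s)-v]+b\,d,\qquad 0\le b\le 3a/2
\end{equation}
\cite{Bando,Jiang}, formula (\ref{form}) is exact with $\nu=V'(s)-b$. Hence {\em every} compact set of states with $s\in I$ is dissipative, provided that $0<V'<a/2+b$ on $I$.

In the optimal-velocity model ($b=0$), the variables $s_n$ and $z_n=s_n+2d_n/a$ satisfy
\[
\dot s_n=\tfrac a2(z_n-s_n),\qquad \dot z_n=\tfrac a2(s_n-z_n)+2V(s_{n-1})-2V(s_n).
\]
This system preserves order when $0\le V'\le a/4$. In that case, $s_n$ and $z_n$ stay in $I$ if they all start there. This covers only half of the stable range $V'<a/2$.

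\paragraph{The Intelligent-Driver Model.}
In its most common form, the IDM \cite{HHST,IDM} has
\[
f=A\Big[1-\Big(\frac v{v_0}\Big)^{\mu}-\Big(\frac{s_0+Tv-vd/(2\sqrt{AB})}{s-l}\Big)^2\Big],\qquad\mu\ge1 .
\]
The equilibrium spacing $l+(s_0+Tv)[1-(v/v_0)^\mu]^{-1/2}$ has positive first and second derivatives for $0<v<v_0$. Thus $V'>0>V''$ at every moving equilibrium, and only (\ref{ss}) has to be checked. With the additional term $s_1\sqrt{v/v_0}$ in the desired gap, as used in Ref.~\cite{HHST}, the equilibrium spacing is analytic and not affine. Then $V''$ can vanish only at isolated velocities.

\section{Micro-Macro Link with Logarithmic Error}\label{link}

Convergence to the LWR model is known for first-order follow-the-leader models \cite{DR,HR}. Second-order models with a conserved quantity for each driver lead to systems of the Aw-Rascle type \cite{AKMR,DFR,CGHS}. The closest predecessor of our work is that of Forcadel and Salazar \cite{FS}, extended to bottlenecks in Ref.~\cite{FSZ}. They proved convergence of the optimal-velocity model to (\ref{hj}), which corresponds to an error $o(t)$. They allow large amplitudes, general increasing $V$, and several driver types, but their comparison principle needs $V'\le a/4$.

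For viscous Hamilton-Jacobi equations, which also have a comparison principle, the optimal rate $\varepsilon\log(1/\varepsilon)$ was found in Refs.~\cite{Qian,CD,CG}. We obtain the same rate for car-following models without such a principle.

\paragraph{Result 1 (Arbitrary Amplitudes).}
{\em Assume the curvature condition, and let $K$ be dissipative. If the states of all vehicles of a solution of (\ref{cf}) lie in $K$ for $0\le t\le t_{\max}$, then}
\begin{equation}\label{main}
\sup_n|x_n(t)-X(n,t)|\le C\log(2+t)
\end{equation}
{\em for these times. The constant depends only on $V$, $I$, $J$, $K$, $\gamma$, and $\kappa$.}

\paragraph{Result 2 (General Models, All Times).}
{\em Let $f$ be $C^3$ near an equilibrium with (\ref{abc}), (\ref{ss}), and $V''(\se)\ne0$. Let $0<\beta<1/2$. Then there are $\delta_0>0$ and $C$ such that, whenever
\[
|s_n(0)-\se|\le\delta,\qquad|v_n(0)-\ve|\le\delta\qquad\mbox{for all }n
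\]
with $0<\delta\le\delta_0$, the solution of (\ref{cf}) exists for all $t\ge0$ and satisfies (\ref{main}) as well as}
\begin{equation}\label{stab}
\sup_{n,t}\big(|s_n(t)-\se|+|v_n(t)-\ve|\big)\le C\delta^{\beta}.
\end{equation}

The initial perturbation need not be localized, slowly varying, or of bounded variation. On circular roads, $\delta_0$ and $C$ do not depend on the circumference. Since the spacings are bounded below, (\ref{main}) implies that the number of vehicles in {\em any} road section differs from the LWR value $\int\rho\,dx$ by $O(\log(2+t))$. If lengths, times, and labels are multiplied by $\varepsilon$, the position error becomes $C\varepsilon\log(2+t/\varepsilon)$.

\paragraph{Idea of the Proof.}
We replace the minimum in (\ref{hl}) by a sum of exponentials, as in the Cole-Hopf transformation, and show that the logarithm of this sum is nearly conserved by the microscopic dynamics. For this, we average a relative entropy \cite{Dafermos}, extended to non-equilibrium states in the spirit of Ref.~\cite{CLL}, with the same exponentials as weights. The weights generate a quartic damping term. This term is known from compensated compactness. De Lellis, Otto, and Westdickenberg \cite{DOW} obtained it by testing an entropy inequality with a function of the potential, in their proof that one entropy selects the viscosity solution (see Ref.~\cite{LO} for a quantitative form). With our weights, it yields a closed Riccati inequality.

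\subsection{Reference Flow and Weights}

Assume the hypotheses of Result 1. Constants $C$, $\kappa_i>0$ and those in $O(\cdot)$ depend only on the data listed there, and not on the parameter $\sigma\ge1$ introduced below. Differential relations hold for almost all $t$.

Choose a ``focus'' $(m_{\rm f},t_{\rm f})$, and consider times with $\theta:=t_{\rm f}-t\ge1$. Put
\begin{equation}
c(m,t)=\frac{m_{\rm f}-m}{\theta},\qquad\zeta(m,t)=-\theta\,\Lambda(c(m,t)).
\end{equation}
Then $\partial_m\zeta=-S(c)$ and $\partial_t\zeta=\Lambda(c)+cS(c)=V(S(c))$, so $\zeta$ solves (\ref{hj}). At $m=n$, we denote its spacing, velocity, and wave speed by
\[
\bar s_n=S(c(n,t)),\qquad\bar v_n=V(\bar s_n),\qquad\bar c_n=V'(\bar s_n).
\]
Their time derivatives and their differences between neighbors are $O(1/\theta)$. We further define the bounded quantities
\begin{gather*}
p_n=s_n-\bar s_n,\qquad g_n=V(s_n)-\bar v_n,\qquad w_n=v_n-\bar v_n,\\
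e_n=\bar v_{n-1}-\bar v_n,\qquad u_n=(r_n^2+d_n^2)^{1/2}.
\end{gather*}
They satisfy
\begin{equation}\label{ww}
w_n=g_n+r_n,\qquad w_{n-1}=g_n+r_n+d_n-e_n,
\end{equation}
and, by concavity,
\begin{equation}\label{conc}
\kappa_0\,p_n^2\le\bar c_np_n-g_n\le Cp_n^2 .
\end{equation}
Moreover,
\begin{equation}\label{cons}
|e_n-\dot{\bar s}_n|\le C\big(|p_n|/\theta+\theta^{-2}\big).
\end{equation}
To see this, write $c=c(n,t)$, so that $\dot{\bar s}_n=cS'(c)/\theta$ and $e_n=V(S(c+1/\theta))-V(S(c))$. If $[c,c+1/\theta]$ lies in the interior of $V'(J)$, then $(V\circ S)'(c)=cS'(c)$, and Taylor's formula gives the bound $C\theta^{-2}$. Otherwise, $\bar s_n$ is within $C/\theta$ of an end point of $J$. Then $|p_n|+C/\theta\ge\epsilon_0$, and (\ref{cons}) follows from the trivial bound $C/\theta$.

The weights are defined by
\begin{equation}
h_n=x_n-\zeta(n,t),\qquad\Phi_n=\e^{-h_n/\sigma},\qquad Z=\sum_n\Phi_n,\qquad F=-\sigma\log Z ,
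\end{equation}
and $\av{\cdot}$ denotes the average over $n$ with probabilities $\Phi_n/Z$. We have
\begin{equation}\label{wt}
\dot\Phi_n=-\frac{w_n}{\sigma}\Phi_n,\qquad\Phi_{n-1}=\e^{-q_n/\sigma}\Phi_n,
\end{equation}
where
\[
q_n=h_{n-1}-h_n=s_n-\int_{n-1}^nS(c(m,t))\,dm=p_n+O(1/\theta).
\]
For $n-m_{\rm f}\ge C\theta$, the integrand equals $\max J$, and for $n-m_{\rm f}\le-C\theta$, it equals $\min J$. Outside the window $|n-m_{\rm f}|\le C\theta$, therefore, $h_n$ grows by at least $\epsilon_0$ with each step outwards. The weights decay geometrically, locally uniformly in time, which justifies termwise differentiation and summation by parts. We also obtain
\begin{equation}\label{soft}
0\le\min_nh_n-F\le\sigma\log[C(\theta+\sigma)] .
\end{equation}

\subsection{Derivation of a Riccati Inequality}

We measure the distance of vehicle $n$ from the reference flow by
\begin{equation}
\eta_n=E_n+\frac\gamma2r_n^2,\qquad E_n=\int_{\bar s_n}^{s_n}[V(s)-\bar v_n]\,ds .
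\end{equation}
Since $V'>0$, $\eta_n$ is bounded above and below by positive multiples of $p_n^2+r_n^2$. Let $y=\av{\eta_n}$. We will show that there is a $\sigma_0$ such that, for all $\sigma\ge\sigma_0$,
\begin{equation}\label{ric}
\dot y+\frac\kappa4\av{u_n^2}+\frac{\kappa_2}{\sigma}\,y^2\le\frac{C\sigma}{\theta^2}.
\end{equation}

\paragraph{Balance for a Single Vehicle.}
We have $\dot E_n=g_nd_n-\bar c_n\dot{\bar s}_np_n$. The definition of $D$ in (\ref{D}) gives $\gamma r_n\dot r_n=\frac12d_n^2+r_nd_n-D_n$. Adding these and using $w_n+d_n=w_{n-1}+e_n$, we find
\begin{equation}\label{bal}
\dot\eta_n=\tfrac12w_{n-1}^2-\tfrac12w_n^2-D_n+R_n,\qquad R_n=w_{n-1}e_n+\tfrac12e_n^2-\bar c_n\dot{\bar s}_np_n .
\end{equation}
By (\ref{ww}) and (\ref{conc}), $w_{n-1}=\bar c_np_n+O(p_n^2+u_n+1/\theta)$. The terms of $R_n$ that are linear in $p_n$ thus combine to $\bar c_np_n(e_n-\dot{\bar s}_n)$. With (\ref{cons}), it follows that
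\begin{equation}\label{R}
|R_n|\le C\Big(\frac{p_n^2+u_n}{\theta}+\frac1{\theta^2}\Big)\le\frac\kappa4u_n^2+C\Big(\frac{p_n^2}\theta+\frac1{\theta^2}\Big).
\end{equation}

\paragraph{The Quartic Damping Term.}
Summation by parts, (\ref{wt}), and $1-\e^{-z}\le z$ yield
\[
\sum_n\Phi_n(w_{n-1}^2-w_n^2)=\sum_n\Phi_nw_{n-1}^2(1-\e^{-q_n/\sigma})\le\frac1\sigma\sum_n\Phi_nw_{n-1}^2q_n .
\]
Consequently,
\begin{equation}\label{A1}
\frac1Z\frac d{dt}(Zy)\le\frac1\sigma\big\langle\tfrac12w_{n-1}^2q_n-w_n\eta_n\big\rangle-\kappa\av{u_n^2}+\av{R_n}.
\end{equation}
Inserting (\ref{ww}), and using $|g_n|\le C|p_n|$ and the boundedness of all factors, we get
\[
\tfrac12w_{n-1}^2q_n-w_n\eta_n=g_n\big(\tfrac12g_np_n-E_n\big)+O\big(p_n^2u_n+u_n^2+p_n^2/\theta+\theta^{-2}\big).
\]
The first bracket on the right is the error of the trapezoidal rule for the integral $E_n$. It equals $p_n^3V''(\xi)/12$ for some $\xi\in J$. As $g_n/p_n\ge\min_JV'>0$, the first term is at most $-2\kappa_1p_n^4$. This is the main use of the curvature condition. We now apply $Cp_n^2u_n\le\kappa_1p_n^4+C'u_n^2$ and take $\sigma_0$ so large that the resulting multiples of $u_n^2/\sigma$ sum to at most $\kappa u_n^2/4$. Then (\ref{R}) and (\ref{A1}) give
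\begin{equation}\label{A2}
\frac1Z\frac d{dt}(Zy)\le-\frac{\kappa_1}\sigma\av{p_n^4}-\frac\kappa2\av{u_n^2}+C\Big(\frac y\theta+\frac1{\theta^2}\Big).
\end{equation}

\paragraph{Change of the Normalization.}
By (\ref{wt}) and (\ref{ww}),
\[
\dot F=\av{w_n}=\av{\bar c_np_n}-\av{\bar c_np_n-g_n}+\av{r_n}.
\]
Taylor's formula gives $p_n=\sigma(1-\e^{-q_n/\sigma})+O(p_n^2/\sigma+1/\theta)$, and summation by parts gives
\[
\av{\bar c_n(1-\e^{-q_n/\sigma})}=\av{\bar c_n-\bar c_{n+1}}=O(1/\theta).
\]
Hence $|\av{\bar c_np_n}|\le C(\av{p_n^2}/\sigma+\sigma/\theta)$. If $\sigma_0\ge C/\kappa_0$, we conclude from (\ref{conc}) that
\begin{equation}\label{Fdot}
-Cy-\av{u_n}-\frac{C\sigma}\theta\ \le\ \dot F\ \le\ \av{u_n}+\frac{C\sigma}\theta .
\end{equation}

\paragraph{Combination of the Estimates.}
We have $\dot y=Z^{-1}\frac d{dt}(Zy)+y\dot F/\sigma$. By the upper bound in (\ref{Fdot}),
\[
\frac{y\dot F}\sigma\le\frac\kappa8\av{u_n^2}+\frac{Cy^2}{\sigma^2}+\frac{Cy}\theta .
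\]
Since $y^2\le\av{\eta_n^2}\le C\av{p_n^4+u_n^2}$, there is a $\kappa_2$ with
\[
\frac{\kappa_1}\sigma\av{p_n^4}+\frac\kappa8\av{u_n^2}\ge\frac{3\kappa_2}{\sigma}y^2 .
\]
Together with (\ref{A2}), this yields
\[
\dot y+\frac\kappa4\av{u_n^2}+\frac{3\kappa_2}\sigma y^2\le\frac{Cy^2}{\sigma^2}+\frac{Cy}\theta+\frac C{\theta^2}.
\]
For large $\sigma_0$, the first term on the right is at most $\kappa_2y^2/\sigma$. The second is at most $\kappa_2y^2/\sigma+C'\sigma/\theta^2$. This proves (\ref{ric}).

\subsection{Comparison of the Trajectories}\label{traj}

Let $0\le t_0\le t_1\le\min(t_{\max},t_{\rm f}-1)$ and $\omega(t)=\min(1+t-t_0,\theta)$. Then $\omega(t_0)=1$, $|\dot\omega|\le1$, and $\omega\le\theta$. The function $Y=C'\sigma/\omega$ satisfies
\[
\dot Y+\kappa_2Y^2/\sigma\ge(\kappa_2C'^2-C')\,\sigma/\omega^2 .
\]
For large $C'$, this exceeds the right-hand side of (\ref{ric}). Also $Y(t_0)\ge y(t_0)$, because $\eta_n$ is bounded. Comparison for scalar differential inequalities gives
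\begin{equation}\label{ybound}
y(t)\le C\sigma/\omega(t)\qquad(t_0\le t\le t_1).
\end{equation}

To prove Result 1 for vehicle $k$ at time $t_1$, we take $\sigma=\sigma_0$, $t_0=0$, and the focus $(k,t_1+1)$. Then $\int_0^{t_1}dt/\omega\le2\log(1+t_1)$. Multiplying (\ref{ric}) by $\omega$ and integrating by parts, we obtain
\[
\frac\kappa4\int_0^{t_1}\omega\av{u_n^2}\,dt\le y(0)+\int_0^{t_1}\Big(y+\frac{C\sigma_0}\omega\Big)dt\le C\log(2+t_1).
\]
Since $\av{u_n}\le\omega\av{u_n^2}+1/\omega$, the two bounds in (\ref{Fdot}) now imply
\begin{equation}\label{dF}
|F(t_1)-F(0)|\le C\log(2+t_1).
\end{equation}

By (\ref{soft}), the same estimate holds with $\min_nh_n$ in place of $F$. At time $t_1$, we have $\theta=1$. The minimum is then attained within a bounded distance of $n=k$, and the increments $q_n$ are bounded. Thus
\[
\min_nh_n(t_1)=x_k(t_1)+O(1).
\]
At time $0$, we have $\theta=t_1+1$, and
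\[
\min_nh_n(0)=\min_{n\in\mathbb Z}\Big[X_0(n)+\theta\Lambda\Big(\frac{k-n}\theta\Big)\Big]=X(k,t_1+1)+O(1),
\]
because the expression in square brackets is uniformly Lipschitz continuous in a real variable $n$. By (H2), the last term is $X(k,t_1)+O(1)$. This completes the proof of Result 1.

\subsection{Stability of Long Platoons}

For Result 2, we must show that repeated overshooting cannot drive any vehicle out of the dissipative set. By the implicit function theorem, $V$ is $C^3$ near $\se$. By Sec.~\ref{diss}, we can fix $\Delta>0$ such that the curvature condition holds with $I=[\se-\Delta,\se+\Delta]$ and
\[
K=\{|s-\se|\le\Delta,\ |v-\ve|\le\Delta,\ |d|\le2\Delta\}
\]
is dissipative. Suppose, for the moment, that all states lie in $K$ up to a finite time $t_{\max}$. For integers $\ell\ge1$, let
\[
M(\ell)=\sup_{n,\ t\le t_{\max}}\Big|\frac{x_{n-\ell}(t)-x_n(t)}\ell-\se\Big| .
\]
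For $t\le\ell^2$, Result 1 and (H1) bound the expression under the supremum by $\delta+C\log(2+\ell)/\ell$.

For $t>\ell^2$, we restart the macroscopic model from the microscopic positions at time $t-\ell^2$, and denote its solution at time $t$ by $\tilde X(m)$. The difference quotients of the interpolated positions over $2\ell$ labels differ from $-\se$ by at most $M(2\ell)$. By (H1), the same holds for $\tilde X$. By (H3), for almost all $m$,
\[
\frac{\tilde X(m+2\ell)-\tilde X(m)}{2\ell}-\frac C\ell\ \le\ \tilde X'(m)\ \le\ \frac{\tilde X(m)-\tilde X(m-2\ell)}{2\ell}+\frac C\ell .
\]
Therefore $|\tilde X'+\se|\le M(2\ell)+C/\ell$. Result 1 gives $|x_n(t)-\tilde X(n)|\le C\log(2+\ell^2)$. Altogether,
\[
M(\ell)\le\max\{\delta,M(2\ell)\}+C\,\frac{\log(2+\ell)}\ell ,
\]
where $M(2\ell)$ can be omitted once $\ell^2\ge t_{\max}$. We iterate over $\ell,2\ell,4\ell,\dots$ The error terms sum to at most a constant times the first one, and so
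\begin{equation}\label{plat}
|x_{n-\ell}(t)-x_n(t)-\ell\se|\le\delta\ell+C_1\log(2+\ell).
\end{equation}
The constant $C_1$ does not depend on $t_{\max}$ or $\delta$.

\subsection{Stability of Single Vehicles}

We now use (\ref{ric}) a second time, with
\[
\sigma=\max\{\sigma_0,\ C_1/(1-2\beta)\}.
\]
From here on, constants may depend on $\beta$. Consider any time $t_1\le t_{\max}$ and any vehicle, which we label $0$. Put $L=\delta^{-2}$ and $t_0=\max(0,t_1-L)$, and take the focus $(\ce L,\,t_1+L)$. On $[t_0,t_1]$, we have $L\le\theta\le2L$ and
\[
c(n,t)=\ce-j/\theta\qquad\mbox{with}\quad j=n+\ce(t_1-t).
\]
Up to a term that does not depend on $n$,
\[
h_n=x_n+n\se+G_n,\qquad G_n=\theta\int_0^{j/\theta}[S(\ce-z)-\se]\,dz .
\]
The properties of $S$ give $\kappa_3\min(j^2/\theta,|j|)\le G_n\le Cj^2/\theta$. For $\delta\le\min(1,\kappa_3/2)$, this implies
\begin{equation}\label{G}
2\delta|j|-C\le G_n\le C\delta^2j^2 .
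\end{equation}

We claim that $y(t_1)\le C\delta^2$. For $t_1\ge L$, this is (\ref{ybound}). For $t_1<L$, we have $t_0=0$, and $x_n(0)+n\se$ differs from a constant by at most $\delta(|j|+1)$. By (\ref{G}), and up to a common factor, the initial weights obey $\Phi_n\le C\e^{-\delta|j|/\sigma}$ for all $n$, and $\Phi_n\ge1/C$ for $|j|\le1/\delta$. Initially, we also have $|r_n|\le C\delta$ and $|p_n|\le\delta+C|j|/L$, so that $\eta_n\le C\delta^2(1+\delta^2j^2)$. Summation gives $y(0)\le C\delta^2$. By (\ref{ric}), $y$ increases by at most $C\sigma/L$ until $t_1$, which proves the claim.

At time $t_1$, we have $j=n$, $G_0=0$, and $\bar s_0=\se$. From (\ref{plat}) and (\ref{G}),
\[
h_n-h_0\ge\delta|n|-C_1\log(2+|n|)-C .
\]
It follows that
\[
\frac Z{\Phi_0}\le C\sum_n(2+|n|)^{C_1/\sigma}\,\e^{-\delta|n|/\sigma}\le C\delta^{-1-C_1/\sigma}.
\]
All terms in the sum defining $y$ are non-negative. Hence
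\[
(s_0-\se)^2+r_0^2\le C\eta_0\le C\,y\,Z/\Phi_0\le C\delta^{1-C_1/\sigma}\le C\delta^{2\beta}.
\]
This is (\ref{stab}) on $[0,t_{\max}]$, with a constant that does not depend on $t_{\max}$.

Finally, the equations for $(s_n,v_n)_{n\in\mathbb Z}$ form an ordinary differential equation in the space of bounded sequences. For small $\Delta$, its right-hand side is Lipschitz continuous on a neighborhood of the ball of radius $\Delta$ around the equilibrium. The solution thus exists at least until it first reaches the boundary of this ball. If $\delta_0<\Delta$ and $C\delta_0^\beta<\Delta$, the estimate just proved excludes such a time. The solution is global and stays in $K$, and Result 1 applies for all $t$. This completes the proof of Result 2.

\section{Limits of the Micro-Macro Link}\label{limits}

\subsection{Optimality of the Logarithm}

Take $V(s)=1-\e^{-s}$ and $f=V(s)-v+V'(s)d$. This model satisfies the hypotheses of Result 2 for every $\se>0$. Since $\dot r_n=-r_n$, solutions with $r_n(0)=0$ obey $\dot x_n=V(s_n)$. As Newell observed \cite{Newell}, this equation can be linearized: $z_n=\e^{t-x_n}$ satisfies $\dot z_n=z_{n-1}$. Because $0<z_{n-1}\le z_n$, Taylor's series converges to the solution, $z_n(t)=\sum_{k\ge0}z_{n-k}(0)\,t^k/k!$.

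Let $x_n(0)=-n\se+\delta|n|$, which describes an acceleration wave. For $n\ge1$ and $t=n\e^{\se}$, the inequalities $n^k/k!\le n^n/n!\le\e^n/\sqrt{2\pi n}$ give
\[
z_n(t)=\e^{n\se}\sum_{k\ge0}\frac{n^k}{k!}\,\e^{-\delta|n-k|}\le\frac{\e^{n\se+n}}{\sqrt{2\pi n}}\coth\frac\delta2 .
\]
The choice $m'=0$ in (\ref{hl}) gives $X(n,t)\le t-n-n\se$. Therefore,
\begin{equation}
x_n(t)-X(n,t)\ge\tfrac12\log(2\pi n)-\log\coth(\delta/2).
\end{equation}
No bound of order $o(\log t)$ is possible in Results 1 and 2, however small $\delta>0$ is.

\subsection{Optimality of the Stability Threshold}

Consider the model (\ref{fvd}) with $V\in C^3$, $V''(\se)\ne0$, and $\ce>a/2+b$. Small periodic waves are familiar from bifurcation studies of such models \cite{Gasser}. We construct them directly, in the form
\[
x_n(t)=\hat vt-n\se+\phi(\Omega t-kn),
\]
with a $2\pi$-periodic function $\phi$ of mean zero. With $\Delta_k\phi(\xi)=\phi(\xi+k)-\phi(\xi)$, Eq.~(\ref{cf}) becomes
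\begin{equation}\label{tw}
\Omega^2\phi''+a\Omega\phi'-b\Omega\Delta_k\phi'-a\,[V(\se+\Delta_k\phi)-\hat v]=0 ,
\end{equation}
where $\hat v$ is the mean of $V(\se+\Delta_k\phi)$. The linearization multiplies $\e^{ij\xi}$ by $P(j\Omega,jk)$, with
\[
P(\Omega,k)=(a\ce+ib\Omega)\,[\Gamma(\Omega)-\e^{ik}],\qquad\Gamma(\Omega)=1+\frac{ia\Omega-\Omega^2}{a\ce+ib\Omega}.
\]
One finds
\[
|\Gamma(\Omega)|^2-1=\frac{\Omega^2(\Omega^2-\Omega_0^2)}{a^2\ce^2+b^2\Omega^2},\qquad\Omega_0^2=2a\Big(\ce-\frac a2-b\Big)>0 .
\]
Choose $k_0$ with $\e^{ik_0}=\Gamma(\Omega_0)$. The curve $\Gamma$ crosses the unit circle transversally, so $P:\mathbb R^2\to\mathbb C$ has an invertible derivative at its zero $(\Omega_0,k_0)$. For $|j|\ge2$, the numbers $P(j\Omega_0,jk_0)$ are non-zero and grow like $j^2$.

Insert $\phi=\varepsilon(\cos\xi+\psi)$ into (\ref{tw}), where $\psi\in H^2$ contains only modes $|j|\ge2$, and divide by $\varepsilon$. The left-hand side extends to a $C^1$ map of $(\varepsilon,\Omega,k,\psi)$ into the $L^2$ functions of mean zero. It vanishes at $(0,\Omega_0,k_0,0)$, and we have just seen that its derivative with respect to $(\Omega,k,\psi)$ is invertible there. The implicit function theorem yields a solution for every small $\varepsilon>0$.

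As $\Gamma(\Omega_0)\ne1$, the spacings of this solution are not constant. Jensen's inequality then gives $\hat v\ne\ve$. The LWR solution, however, stays within $\max|\phi|$ of $\ve t-m\se$. The error is thus $|\hat v-\ve|\,t+O(1)$, for perturbations of arbitrarily small amplitude. The threshold (\ref{ss}) cannot be relaxed, apart from the case of equality, which we leave open.

\subsection{Role of the Curvature}

One might hope to extend the theorem of Ref.~\cite{FS} to all increasing functions $V$ with $V'<a/2$. This is impossible. Set $a=1$ and $b=0$. {\em For every $\lambda>1/4$, there is a smooth function $V$ with $0\le V'\le\lambda$ and a solution with bounded, positive spacings whose distance from the LWR solution grows linearly in time.} The construction is related to the solvable piecewise linear models of Ref.~\cite{Nakanishi} and gives a non-classical shock in the sense of Ref.~\cite{LeFloch}. A failure of the macroscopic limit caused by reaction delays was shown in Ref.~\cite{Firozaly}.

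Fix $1/4<\lambda_0<\lambda$. Let $H=1$ for $\xi\le0$, and continue it as the solution of
\[
H''+H'+\lambda_0H=0,\qquad H(0)=1,\quad H'(0)=0 .
\]
This solution oscillates, and it decreases until its first zero. Hence $H+H'$ vanishes at an earlier point $\xi_1$. For $\xi\ge\xi_1$, we replace $H$ by $H(\xi_1)\e^{\xi_1-\xi}$. We then convolve with a smooth probability density of compact support, and keep the name $H$. The function $H$ is positive and decreases monotonically from $1$ to $0$. The function $W=1-H-H'$ satisfies $0\le W'\le\lambda_0H$. It equals $0$ below some $\xi_-$ and $1$ above some $\xi_+$.

Let $\chi(\xi)=\int_{-\infty}^\xi(1-H)$, choose $s_->0$, and put
\[
x_n(t)=\chi(t-n\tau)-ns_- .
\]
The spacing is $\Sigma(t-n\tau)$, where $\Sigma(\xi)=s_-+\chi(\xi+\tau)-\chi(\xi)$ rises monotonically from $s_-$ to $s_+=s_-+\tau$. For large $\tau$,
\[
\Sigma'(\xi)=H(\xi)-H(\xi+\tau)\ge(\lambda_0/\lambda)\,H(\xi)\qquad\mbox{on }[\xi_--1,\ \xi_++1].
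\]
Thus $V(\Sigma(\xi))=W(\xi)$, continued by $0$ and $1$, defines a smooth function with $0\le V'\le\lambda$. Since $\ddot x_n+\dot x_n=W$, we have an exact solution of the optimal-velocity model. It has the form
\[
x_n(t)=\max(-ns_-,\ t-ns_+)+O(1).
\]

The full speed $V=1$ is already reached at $s_{\rm c}=\Sigma(\xi_+)$, and $s_-<s_{\rm c}<s_+$. For large $C$, the function $t-ms_{\rm c}-C$ is a solution of (\ref{hj}) that starts below $X_0$. By the comparison principle for (\ref{hj}), it stays below $X$. At $t=n\tau$, this gives
\begin{equation}
X(n,t)-x_n(t)\ge n\,(s_+-s_{\rm c})-C' .
\end{equation}
In traffic terms, the jam discharges with the flow $1/s_+$, although the equilibrium flow $1/s_{\rm c}$ is possible. For $\lambda<1/2$, this capacity drop occurs in a model that satisfies the inequality (\ref{ss}) at every spacing.

\section{Summary and Conclusions}

We have proved the following statements. (i) Near a strictly string-stable equilibrium with $V''\ne0$, every smooth car-following model of the form (\ref{cf}), including the IDM, follows the LWR model with a position error $O(\log t)$, through shock fronts and uniformly in the number of vehicles. (ii) Under the same conditions, linear string stability implies non-linear stability with respect to initial perturbations in the maximum norm. (iii) The error bound holds at any amplitude while the states stay in a dissipative set and the curvature condition is met. For the optimal-velocity model, this allows $V'<a/2$ instead of $V'\le a/4$. (iv) The logarithm and the stability threshold are optimal, and the earlier constant $a/4$ is optimal if nothing is assumed about the curvature.

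At large amplitudes, confinement to the dissipative set remains a hypothesis, except in the order-preserving case of Sec.~\ref{examples}. We have not computed the constants, and we have not treated ramps, interfaces, or vehicle types with different fundamental diagrams. The main open question concerns the unstable regime, in which Ref.~\cite{HHST} also reported agreement. Section~\ref{limits} shows that an error bound there will need a macroscopic model other than the LWR equation with the equilibrium velocity $V$.

\end{document}
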